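\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title{\bf\normalsize A CRITERION FOR ORE EXTENSIONS TO BE RIGHT DUO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for $R[x;\si,\de]$ to be
right duo, where $\si$ and $\de$ are arbitrary and $R$ is any one-sided
noetherian, commutative or right B\'ezout ring. This solves a problem of
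Matczuk for these rings. The conditions are sufficient over every ring,
and an example shows that their necessity requires some hypothesis on $R$.
\end{abstract}

\section*{\bf\normalsize INTRODUCTION}
A ring is right duo if all its right ideals are two-sided. For polynomial
rings this property forces commutativity, by a theorem of Hirano, Hong,
Kim and Park \cite{Hirano}. Marks \cite{Marks} reached the same conclusion
for an Ore extension $S=R[x;\si,\de]$ with $\si$ injective or $\de=0$. In
the remaining case he found necessary conditions, which involve the ideal
$N=\bigcup_i\ker\si^i$.

The first noncommutative examples are due to Matczuk \cite{Matczuk}. His
coefficient rings are $R=A\oplus N$, where $A$ is a commutative domain,
$\si$ is the projection onto $A$, $N^2=0$, and $N$ is simple as a right
and faithful as a left $A$-module. His main result
\cite[Theorem 4.8]{Matczuk} says that $S$ is then right duo exactly when
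$\de$ acts on $N$ as a transcendental scalar. He asked for a
characterization over general rings \cite[Problem 1]{Matczuk}. The weaker
quasi-duo property was later characterized for extensions of automorphism
type \cite{LMP} and of derivation type \cite{BO}, but we know of no
further progress on this problem.

We solve it when $R$ is right or left noetherian, commutative or right
B\'ezout, and also when $N$ is nilpotent (Theorem \ref{main}). For right
noetherian $R$ the answer is as follows (Theorem \ref{noeth}). The ring
$S$ is right duo if and only if the conditions of Marks hold, every operator
\[
 r_0+r_1\de+\dots+r_d\de^d\quad (r_i\in R)\qquad
 \mbox{maps $N$ onto}\qquad r_0N+\dots+r_dN,
\]
and the torsion part of $N$ satisfies a condition from commutative module
theory. The last condition is void if $R$ is semiprime or right artinian.

Section \ref{prelim} reduces the problem to the case where $R/N$ is a
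domain. In Section \ref{divis} we prove, for every right duo Ore
extension, that $fN[x]=N[x]$ whenever $f$ is regular modulo $N[x]$.
Polynomials lying in $N[x]$ are treated in Section \ref{powers}.

Section \ref{crit} contains the criterion, and Matczuk's transcendence
condition is recovered there as a special case. We also obtain
noncommutative right duo Ore extensions of two new kinds: domains, and
extensions of commutative rings.

In Section \ref{counter} we construct a right duo Ore extension which
violates the criterion. So our hypotheses on $R$ cannot simply be deleted.
For completely arbitrary $R$ the problem remains open.

\section{\bf\normalsize PRELIMINARIES}\label{prelim}
Rings have an identity, and $J(\,\cdot\,)$ is the Jacobson radical. A ring
is right B\'ezout if its finitely generated right ideals are principal. We
write $S=R[x;\si,\de]$, with coefficients on the left and
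$xr=\si(r)x+\de(r)$, and we put
\[
 A=\{r\in R\mid \si(r)=r\},\qquad N=\bigcup_{i\ge1}\ker\si^i,
 \qquad \N=N[x].
\]
For $f=\sum r_ix^i\in S$, let $c(f)=\sum r_iR$ and let $f(\de)$ be the map
$r\mapsto\sum r_i\de^i(r)$. If $g\in S$ has constant term $g_0$, then $fg$
has constant term $f(\de)(g_0)$.

We start from \cite[Lemma 7 and Theorem 11]{Marks}, in the form given in
\cite[Proposition 1.3 and the remarks after Proposition 1.4]{Matczuk}.

\begin{theorem}[Marks]\label{marks}
If $S$ is right duo, then the following holds:
\begin{enumerate}
\item[{\rm (A)}] Every right ideal of $R$ is two-sided and stable under
$\si$ and $\de$. Moreover $R=A\oplus N$, the ring $A$ is commutative, and
$\de(R)\subseteq N$.
\end{enumerate}
\end{theorem}

In the rest of this section we assume only (A). For ideals $I,I'$ of $R$,
the set $I[x]=IS$ is an ideal of $S$ and $I[x]I'[x]=(II')[x]$. The ring
$S/I[x]$ is an Ore extension of $R/I$. It satisfies (A), with the images
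of $A$ and $N$ in the roles of $A$ and $N$. We identify $R/N$ with $A$,
and $S/\N$ with the commutative polynomial ring $A[x]$.

\begin{lemma}\label{rad}
\begin{enumerate}
\item $nR=(n-\si(n))R$ for every $n\in N$.
\item $N\subseteq J(R)$ and $\N\subseteq J(S)$. In particular, if $L$ is a
right ideal of $S$ and $g\in L+g\N$, then $g\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Both right ideals are $\si$-stable, and $n$ is the finite sum
$\sum_{i\ge0}\si^i(n-\si(n))$.

(2). If $\m$ is a maximal right ideal, then $R/\m$ is a division ring. The
endomorphism induced on it by $\si$ is injective, so $N\subseteq\m$. For
$n\in\ker\si$ and $r\in R$ we have $xnr=\de(nr)\in nR$. Thus
$Sn\subseteq nR\subseteq J(R)$, so $1+Sn$ consists of units, and
$\ker\si\subseteq J(S)$. Applying this to $R/\ker\si^i$, we get
$\ker\si^{i+1}\subseteq J(S)$ by induction.
\end{proof}

An endomorphism $\theta$ of a module $V$ over a commutative ring $C$ is
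\emph{locally scalar} if $\theta(v)\in vC$ for all $v\in V$. Such
endomorphisms form a commutative $C$-algebra. They are studied in
\cite{HK}, and the next fact is folklore.

\begin{lemma}\label{scalar}
If $C$ is a domain and $V$ is not a torsion module, then every locally
scalar endomorphism $\theta$ of $V$ is multiplication by a unique element
of $C$.
\end{lemma}
\begin{proof}
Choose $v_0$ with zero annihilator. After subtracting a scalar,
$\theta(v_0)=0$. Let $v\in V$. If $vC\cap v_0C=0$, write
$\theta(v)=\theta(v+v_0)=(v+v_0)b$. Then $v_0b\in vC$, so $b=0$. Otherwise
$vc=v_0d\ne0$ for some $c,d\in C$. Writing $\theta(v)=vb$, we get
$v_0db=\theta(vc)=0$, and again $b=0$.
\end{proof}

Let $I,I'$ be ideals of $R$ with $IN\subseteq I'\subseteq I$. Then
$V=I/I'$ is a right $A$-module. By (A), the maps $\si$, $\de$ and the left
multiplications $\lambda_r$, $r\in R$, induce locally scalar
$A$-endomorphisms of $V$. We call them the \emph{structure maps} of $V$.
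In particular, they commute. The right $A[x]$-module $I[x]/I'[x]$ is the
usual polynomial module $V[x]$, to which we extend the structure maps
coefficientwise. Left multiplication by $x$ acts on $V[x]$ as $\de+\si x$.

For $a\in A$ and $n\in N$, the $\si$-stable ideal $(a+n)R$ contains $a$,
and hence $n$. Write $n=(a+n)(e+m)$ with $e\in A$ and $m\in N$. Then
\begin{equation}\label{split}
 ae=0\quad\mbox{and}\quad n(1-e-m)=am.
\end{equation}

\begin{lemma}\label{domain}
Let $A$ be a domain and
$T=\{n\in N\mid na=0\mbox{ for some }0\ne a\in A\}$. Then:
\begin{enumerate}
\item $rN=N$ for every $r\in R\setminus N$.
\item $T$ is an ideal of $R$ and $TN=0$.
\item If $I\subseteq N$ is a finitely generated right ideal and $I/IN$ is
torsion, then $I\subseteq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\ne0$ in \eqref{split}, then $e=0$ and $n\in aN$. So $aN=N$, and
every element of $a+N$ is $a$ times a unit. This proves (1). Statement (2)
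follows from (1) and $Ra\subseteq aR$. In (3), let $I=\sum r_iR$. There is
$0\ne a\in A$ with $Ia\subseteq IN=IaN$. As $IaR=\sum r_iaR$ is finitely
generated, Nakayama's Lemma gives $Ia=0$.
\end{proof}

For a maximal ideal $\m$ of $R$ put
\[
 O_\m=\{r\in R\mid rc=0\mbox{ for some }c\in R\setminus\m\}.
\]
This is an ideal contained in $\m$, because right annihilators are ideals
and $R/\m$ is a field.

\begin{lemma}\label{local}
\begin{enumerate}
\item Every right ideal $L$ of $S$ equals $\bigcap_\m(L+O_\m[x])$.
\item In $R/O_\m$, either the image of $N$ is zero or the image of $A$ is
a domain.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $g=l+\sum o_ix^i$ with $l\in L$ and $o_i\in O_\m$. Choose
$c\notin\m$ with $o_ic=0$ for all $i$. Since $x^ic\in cS$, we have
$gc\in L$. So if $g$ lies in the intersection, the right ideal
$\{c\in R\mid gc\in L\}$ is contained in no $\m$.

(2). Replace $R$ by $R/O_\m$. Now $rc=0$ with $c\notin\m$ implies $r=0$.
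If $a\ne0$ in \eqref{split}, then $e\in\m$, so $nc\in aN$ for some
$c\notin\m$. Suppose $ab=0$ with $a,b\in A$ nonzero, and let $n\in N$.
Then $nc=am$ and $mc'=bm'$ for some $c,c'\notin\m$ and $m,m'\in N$. Hence
$ncc'=0$ and $n=0$.
\end{proof}

We denote by $T_\m$ the ideal $T$ of the ring $R/O_\m$, with $T_\m=0$ if
$N\subseteq O_\m$.

\section{\bf\normalsize DIVISIBILITY OF $N[x]$}\label{divis}
The next theorem needs no assumption on $R$. Its proof compares a
polynomial $f$ with the polynomials $f+n$, $n\in N$. A special case of
this device appears before Corollary 4.6 in \cite{Matczuk}.

\begin{theorem}\label{div}
Let $S$ be right duo. If the image of $f\in S$ in $A[x]$ is not a zero
divisor, then $f\N=\N$. In particular, $f(\de)(N)=N$.
\end{theorem}
\begin{proof}
For $h\in S$ write $hf=fh'$. Then $h'-h\in\N$, so
\begin{equation}\label{comm}
 hf-fh\in f\N .
\end{equation}
Apply this with $h=x$ to both $f$ and $f+n$, where $n\in N$, and subtract.
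With the notation $n'=n-\si(n)$ we obtain
\begin{equation}\label{star}
 nx-xn=n'x-\de(n)\in f\N+n\N .
\end{equation}

\emph{Step 1: $(x-w)\N=\N$ for every $w\in R$.}
By \eqref{comm}, $\N x\subseteq x\N$. Hence $x\N=\de(N)+\N x$, and
$\de(N)=R\cap x\N$ is an ideal of $R$. Over the factor ring $R/\de(N)$ we
have $x^2\N\subseteq\N x^2$. There, the coefficient of $x$ in
\eqref{star} for $f=x^2$ gives $n'\in nN$, and so $n=0$ by Lemma
\ref{rad}. This means that $\de(N)=N$ and $x\N=\N$ in the original ring.
Finally, $S=R[x-w;\si,\de_w]$ with $\de_w(r)=\de(r)+\si(r)w-wr$. So the
same argument gives $\de_w(N)=N$ and $(x-w)\N=\N$.

\emph{Step 2: $nx-xn\in f\N$ for all $n\in N$, and $\N^2\subseteq f\N$.}
As $nR=n'R$, we can write $\de(n)=n'w$ with $w\in R$. Then $g=nx-xn$
equals $n'(x-w)$, and $g\N=n'\N=n\N$ by Step 1. Thus \eqref{star} reads
$g\in f\N+g\N$. By Lemma \ref{rad}, $g\in f\N$, and therefore
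$n\N=g\N\subseteq f\N$.

\emph{Step 3.} By Step 2 we may assume $N^2=0$. Let $E$ be the commutative
ring of locally scalar endomorphisms of $N_A$. Then $N[x]$ is an
$E[x]$-module, and left multiplication by $f=\sum r_ix^i$ is the action of
$F=\sum\lambda_{r_i}(\de+\si x)^i\in E[x]$. Let $n\in N$. Step 2, applied
to $f^2$, gives $q\in N[x]$ with $n'x-\de(n)=F^2q$. Differentiating
formally with respect to $x$, we get
\[
 n'=F\Bigl(2\,\frac{dF}{dx}\,q+F\,\frac{dq}{dx}\Bigr)\in f\N .
\]
Hence $n\in n'R\subseteq f\N$.
\end{proof}

Part (1) below was proved for commutative noetherian rings in
\cite[Proposition 4.12]{Matczuk}.

\begin{corollary}\label{leftcomm}
Let $S$ be right duo.
\begin{enumerate}
\item If $N$ is finitely generated as a left ideal, then $N=0$ and $S$ is
commutative.
\item If $R$ is commutative, then $N^2=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1). The map $\de$ is an endomorphism of the finitely generated left
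$A$-module $N/N^2$. By the Cayley--Hamilton Theorem,
$p(\de)(N)\subseteq N^2$ for some monic $p$ with coefficients in $A$.
Theorem \ref{div} gives $N=N^2$, so $N=0$.

(2). Let $n,m\in N$ and $\de(n)=n'w$ as above. The equality
$\de(nm)=\de(mn)$ says that $n'\de(m)=(m-\si(m))\de(n)$, that is,
$n'\de_w(m)=0$. Since $\de_w(N)=N$, we get $nN=n'N=0$.
\end{proof}

\section{\bf\normalsize POWERS OF THE IDEAL $N$}\label{powers}
In this section $S$ is right duo, $A$ is a domain, and either
$\bigcap_kN^k=0$ or $R$ is right noetherian. For $k\ge1$ let $V_k$ be the
right $A$-module $N^k/N^{k+1}$. We first note that
\begin{equation}\label{tors}
 \mbox{if $V_k$ is torsion, then $N^{k+1}=0$.}
\end{equation}
Indeed, if $na\in N^{k+1}$ with $0\ne a\in A$, then
$nN=naN\subseteq N^{k+2}$. So $N^{k+1}=N^{k+2}=\dots$, and this ideal is
zero under either hypothesis.

\begin{lemma}\label{phi}
Suppose $V_1$ is not torsion. Then there are an injective endomorphism
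$\phi$ of $A$ and an element $\om\in A$ such that $\phi(\om)\ne\om$ and
\[
 av=v\phi^k(a),\qquad V_k\phi(a)=V_k
 \qquad(k\ge1,\ v\in V_k,\ 0\ne a\in A).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{scalar}, $\lambda_a$ and $\de$ act on $V_1$ as scalars
$\phi(a)$ and $\om$. By uniqueness, $\phi$ is a ring endomorphism. For
$a\ne0$ we have $aN=N$, so $V_1\phi(a)=V_1$ and $\phi(a)\neq0$. The
formulas for $V_k$ follow because $N^k$ is additively generated by
products of $k$ elements of $N$. By Theorem \ref{div} for $f=x-\om$, the
scalar $\om-\phi(\om)$ acts surjectively on $V_1$, so it is nonzero.
\end{proof}

When $V_1$ is not torsion, put $b_k=\phi^{k+1}(\om)-\phi^k(\om)$ for
$k\ge1$. This is a nonzero element of $\phi(A)$, so $V_jb_k=V_j$ for all
$j\ge1$.

We say that $g\in\N^k$ has \emph{level} $k$ if some coefficient of $g$ is
not torsion in $V_k$. Then the image of $g$ in $V_k[x]$ has zero
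annihilator in $A[x]$, as one sees from leading coefficients modulo
torsion. Writing $\om g=gh$ and passing to $V_k[x]$, we find
$h\equiv\phi^k(\om)$ modulo $\N$. Thus
\begin{equation}\label{level}
 \om g-g\phi^k(\om)\in g\N\qquad\mbox{for every $g$ of level $k$.}
\end{equation}

\begin{lemma}\label{gen}
If $V_1$ is not torsion and $f$ has level $k$, then $f\N=\N^{k+1}$.
\end{lemma}
\begin{proof}
Let $n\in N^{k+1}$. Both $f$ and $f+n$ have level $k$, so \eqref{level}
gives
\begin{equation}\label{diff}
 \om n-n\phi^k(\om)\in f\N+n\N .
\end{equation}
The left side is congruent to $nb_k$ modulo $N^{k+2}$. As
$V_{k+1}b_k=V_{k+1}$, it follows that $\N^{k+1}=f\N+\N^{k+2}$.

It remains to show that $\N^{k+2}\subseteq f\N$. By \eqref{tors} we may
assume that $V_{k+1}$ is not torsion. Then $N^{k+1}$ is additively
generated by its elements $n$ of level $k+1$. For such $n$, \eqref{level}
and \eqref{diff} give $nb_k\in f\N+n\N$, while $n\N=nb_k\N$ by Lemma
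\ref{domain}. Hence $nb_k\in f\N$ by Lemma \ref{rad}, and
$n\N\subseteq f\N$.
\end{proof}

\begin{lemma}\label{krull}
We have $\bigcap_kN^k=0$ also when $R$ is right noetherian.
\end{lemma}
\begin{proof}
By \eqref{tors} we may assume that some $t\in N$ has level $1$. Lemma
\ref{gen} gives $N^2=tN$, so $N^{k+1}=t^kN$. Thus $P=\bigcap_kN^k$ equals
$\bigcap_kt^kR$. The right annihilators of the powers of $t$ stabilize, so
$\lambda_t$ is injective on $t^jR$ for some $j$. If $p\in P$, write
$p=tq_k$ with $q_k\in t^kR$ for each $k\ge j$. All these $q_k$ coincide,
so they lie in $P$. Therefore $tP=P$.

Next, $\om t-t\om=tr$ with $r\equiv\phi(\om)-\om\not\equiv0$ modulo $N$.
As $t\in rN$, we get $t^2\in(\om t-t\om)R$. The structure maps of $P/PN$
commute, so $P=t^2P\subseteq PN$. By Nakayama's Lemma, $P=0$.
\end{proof}

\begin{prop}\label{gauss}
Under the assumptions of this section, $f\N=(c(f)N)[x]$ for every
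$f\in S$.
\end{prop}
\begin{proof}
The inclusion $\subseteq$ is clear. By Theorem \ref{div} and \eqref{tors}
we may assume that $0\ne f\in\N$ and that $V_1$ is not torsion.

We claim that $V_k$ is torsion-free whenever $V_{k+1}$ is not torsion. Let
$n\in N^k$ represent a torsion element $v\in V_k$, say $na\in N^{k+1}$
with $0\ne a\in A$. After adding to $n$ an element of level $k+1$ if
necessary, $na$ has level $k+1$. Write $\om n=nr$ and $ra=ar'$ with
$r,r'\in R$. Then $\om(na)=(na)r'$, so
$r\equiv r'\equiv\phi^{k+1}(\om)$ modulo $N$. Since also
$\om v=v\phi^k(\om)$, we get $vb_k=0$. So $b_k$ annihilates the torsion
submodule $U$ of $V_k$. But $V_kb_k=V_k$ implies $Ub_k=U$, and the claim
follows.

By Lemma \ref{krull}, $f\in\N^k\setminus\N^{k+1}$ for some $k$. If $f$ has
level $k$, then Lemma \ref{gen} applies. If not, $V_k$ has nonzero
torsion. Then $V_{k+1}$ is torsion by the claim, and $N^{k+2}=0$ by
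\eqref{tors}. So all coefficients of $f$ lie in $T$, and $c(f)N=0$.
\end{proof}

\section{\bf\normalsize THE CRITERION}\label{crit}
In the presence of (A), consider the following two conditions.
\begin{enumerate}
\item[(B)] $f\,N[x]=(c(f)N)[x]$ for every $f\in S$.
\item[(C)] For every maximal ideal $\m$ of $R$, the structure maps of
$T_\m$ remain locally scalar on the $A[x]$-module $T_\m[x]$.
\end{enumerate}
Condition (B) passes to factor rings of $R$. By Lemma \ref{local}(1), it
holds for $R$ as soon as it holds for all the rings $R/O_\m$.

We also need the following property of a right B\'ezout ring $R$:
\begin{equation}\label{bez}
 \mbox{every $f\in S$ has the form $f=rg$ with $r\in R$ and $c(g)=R$.}
\end{equation}
To see this, let $f=\sum_{i=0}^dr_ix^i$ and $c(f)=rR$, with $r_i=rs_i$ and
$r=\sum r_iu_i$. Then take $g=\sum s_ix^i+(1-\sum s_iu_i)x^{d+1}$.

\begin{theorem}\label{main}
Let $S=R[x;\si,\de]$ be an arbitrary Ore extension.
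\begin{enumerate}
\item If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, then $S$ is right duo.
\item If $S$ is right duo, then {\rm(A)} and {\rm(C)} hold.
\item Suppose that $R$ is right noetherian, left noetherian, commutative
or right B\'ezout, or that $N$ is nilpotent. Then $S$ is right duo if and
only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold. The same is true if
$\bigcap_kN^k=0$ and $R$ is a local ring or a domain.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Let $f,h\in S$. We have to show that $hf\in fS$. By Lemma \ref{local}
we may replace $R$ by $R/O_\m$. If now $N=0$, then $S$ is commutative. So
assume that $A$ is a domain, and put $I=c(f)$. By (B),
$(IN)[x]\subseteq fS$.

If $I\not\subseteq N$, then $IN=N$. Thus $fS$ contains $\N$ and is
two-sided. Let $I\subseteq N$ and $V=I/IN$. It is enough to show that the
structure maps of $V$ are locally scalar on $V[x]$. For then so is left
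multiplication by $h$, and $hf\in fS+(IN)[x]=fS$. If $V$ is not torsion,
these maps are scalars by Lemma \ref{scalar}. If $V$ is torsion, then
$V=I\subseteq T$ by Lemma \ref{domain}, and (C) applies.

(2). Condition (A) is Theorem \ref{marks}. For (C), pass to $R/O_\m$,
where we may assume that $A$ is a domain. As $TN=0$, we have $gS=gA[x]$
for $g\in T[x]$. So the maps $\lambda_r$ and $\de+\si x$ are locally
scalar on $T[x]$. Conjugating by the semilinear bijection
$g(x)\mapsto g(x+1)$ of this module, we see that $\de+\si\cdot(x+1)$ is
locally scalar too. Hence so are $\si$ and $\de$.

(3). It remains to derive (B) when $S$ is right duo. By Corollary
\ref{leftcomm}, the left noetherian and the commutative cases are covered
by the case of nilpotent $N$. The remaining hypotheses pass to $R/O_\m$;
note that $O_\m=0$ for local rings and domains. So we may assume that $A$
is a domain. If $R$ is right B\'ezout, \eqref{bez} and Theorem \ref{div}
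give $f\N=rg\N=(rN)[x]=(c(f)N)[x]$. In the other cases Proposition
\ref{gauss} applies.
\end{proof}

Taking constant terms in (B) gives a condition stated inside $R$:
\begin{enumerate}
\item[(B$'$)] For all $r_0,\dots,r_d\in R$, the operator $\sum r_i\de^i$
maps $N$ onto $\sum r_iN$.
\end{enumerate}
If $\si(N)=0$, then $f\cdot\sum n_jx^j=\sum f(\de)(n_j)x^j$ for
$n_j\in N$, so (B) and (B$'$) are equivalent. We show that they are also
equivalent when $N$ is finitely generated, and that they then amount to
linear algebra over the residue fields of $R$.

Let $\Sigma$ be the set of maximal ideals $\m$ of $R$ with $N\ne N\m$. For
$\m\in\Sigma$, Lemma \ref{scalar} shows that $\lambda_r$ and $\de$ act on
the $R/\m$-vector space $N/N\m$ as scalars. We denote these by
$\phi_\m(r)$ and $\om_\m$. The map $\phi_\m\colon R\to R/\m$ is a ring
homomorphism.

\begin{prop}\label{fibre}
Assume {\rm(A)}, and let $N$ be finitely generated as a right ideal. For
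$f=\sum r_ix^i$ and $I=c(f)$, the following conditions are equivalent:
\begin{enumerate}
\item $f\N=(IN)[x]$.
\item $f(\de)(N)=IN$.
\item For every $\m\in\Sigma$, the linear map $N/N\m\to IN/IN\m$ given by
$v\mapsto\sum r_iv\,\om_\m^i$ is onto.
\end{enumerate}
\end{prop}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

$(3)\Rightarrow(1)$. The $A$-modules $U=N/N^2$ and $W=IN/IN^2$ are
finitely generated. Let $\mu_i\colon U\to W$ be left multiplication by
$r_i$. The map $P=\sum\mu_i\de^i$ is onto modulo every maximal ideal: this
is (3) for $\m\in\Sigma$, and $W=W\m$ for the other $\m$. So $P$ is onto.

Left multiplication by $f$ induces the $A[x]$-linear map
$F=\sum\mu_i(\de+\si x)^i$ from $U[x]$ to $W[x]$. Let $\kappa$ be a
factor field of $A[x]$. On $U\otimes_A\kappa$ the map $\si\otimes1$ is
nilpotent and sends each $u\otimes1$ to a multiple of itself, so it is
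zero. Thus $F\otimes_{A[x]}\kappa=P\otimes_A\kappa$ is onto for every
$\kappa$, and $F$ is onto. This means that $(IN)[x]=f\N+(IN)[x]\N$. The
right ideal $(IN)[x]$ is finitely generated and $\N\subseteq J(S)$, so (1)
follows from Nakayama's Lemma.
\end{proof}

\begin{theorem}\label{noeth}
Let $R$ be right noetherian. Then $R[x;\si,\de]$ is right duo if and only
if {\rm(A)}, {\rm(B$'$)} and {\rm(C)} hold. If $R$ is moreover semiprime
or right artinian, then {\rm(C)} can be omitted.
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{main} and Proposition
\ref{fibre}. For the second, we assume (A) and show that $T_\m=0$. If $R$
is right artinian, the domain in Lemma \ref{local}(2) is a field, and this
is clear. If $R$ is semiprime, then it is reduced, since $(rR)^2=r^2R$. So
is $R/O_\m$, because $r^2c=0$ implies $(rc)^2\in r^2cR=0$. But
$T_\m^2=0$.
\end{proof}

\begin{corollary}\label{trans}
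Assume {\rm(A)}. Let $N$ be finitely generated as a right ideal, and
suppose that $R$ is right B\'ezout or $N^2=0$. Then {\rm(B)} holds if and
only if, for every $\m\in\Sigma$, the element $\om_\m$ is transcendental
over the subfield generated by $\phi_\m(R)$.

If $R$ is right B\'ezout, or if $N^2=0$ and $N$ is a principal right
ideal, this is also equivalent to $S$ being right duo.
\end{corollary}
\begin{proof}
Assume (B), and let $f=\sum r_ix^i$ with some $\phi_\m(r_i)\ne0$. Then
$f(\de)(N)=c(f)N\not\subseteq N\m$, so $\sum\phi_\m(r_i)\om_\m^i\ne0$.

The transcendence condition passes to factor rings, so for the converse we
may assume that $A$ is a domain. If $f\notin\N$, then $r_iN=N$ for some
$i$. Hence $\phi_\m(r_i)\ne0$, and the map in Proposition \ref{fibre}(3)
is a nonzero scalar on $N/N\m$. Thus $f\N=\N$. For $f\in\N$, condition (B)
is trivial if $N^2=0$, and it follows from \eqref{bez} if $R$ is right
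B\'ezout.

Under the last hypotheses, every finite subset of $T_\m$ lies in a
principal right ideal of $R/O_\m$ annihilated on the right by $N$. This is
a cyclic $A$-module, so its structure maps are scalars, and (C) holds.
\end{proof}

For the rings $A\oplus vK$ of \cite{Matczuk}, the set $\Sigma$ has one
element $\m$, and $\de(v)=v\om_\m$. So Corollary \ref{trans} contains the
transcendence criterion of \cite[Theorem 4.8]{Matczuk}.

In the following examples $R=A\oplus N$ and $\si$ is the projection onto
$A$. The map $\de$ vanishes on $A$ and restricts to an $(A,R)$-bimodule
endomorphism of $N$; any such map is a $\si$-derivation. We let
$K=\mathbb Q(y_0,y_1,\dots)$ and define $\phi\colon K\to K$ by
$\phi(y_j)=y_{j+3}$.

\begin{example}[a domain]
Let $R$ be the classical ring of skew power series $\sum t^ja_j$ over $K$,
with $at=t\phi(a)$. Its nonzero right ideals are the ideals $t^jR$. Put
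$A=K$, $N=tR$ and $\de(tr)=t\om r$, where $\om\in K$. Then (A) holds. By
Corollary \ref{trans}, $S$ is right duo exactly when $\om$ is
transcendental over $\phi(K)$, for instance when $\om=y_0$. In that case,
by (B), every nonzero $fS$ contains a power of $t$. Since
$fgS=(fS)(gS)$, the ring $S$ is a domain, although $\si$ is not injective.
\end{example}

\begin{example}[commutative coefficients]
Let $A=\mathbb Z$ and let $N$ be the Pr\"ufer $p$-group, with $N^2=0$. Let
$\de$ act on $N$ as a $p$-adic integer $\om$. Every ideal of the
commutative ring $R$ is comparable with $N$, and (A) holds. So does (C),
because finitely generated subgroups of $N$ are cyclic. A polynomial with
image $q\in\mathbb Z[x]$ acts on $\N$ as the $p$-adic integer $q(\om)$,
and this action is onto if and only if $q(\om)\ne0$. Hence $S$ is right
duo exactly when $\om$ is transcendental over $\mathbb Q$.
\end{example}

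\begin{example}[(B) is stronger than transcendence]
Fix $\alpha\in K\setminus\phi(K)$. Let $A=K$ and $N=V\oplus W$, where $V$
and $W$ are copies of the right vector space $K^2$, with $av=v\phi(a)$ and
$aw=w\phi^2(a)$. For $v=(v_1,v_2)\in V$ put
$\beta(v)=\phi(v_1)+\phi(v_2)\alpha$. Let the product of $v,v'\in V$ be
the copy of $v'\beta(v)$ in $W$, and let $NW=WN=0$. Then $R$ is a right
artinian ring. As $\beta$ is injective, its proper right ideals are the
subspaces of $N$ comparable with $W$. With $\de(v+w)=vy_0+w\phi(y_0)$,
conditions (A) and (C) hold, and $\om_N=y_0$ is transcendental over
$\phi(K)$.

Condition (3) of Proposition \ref{fibre} can fail only for
$f\in\N\setminus W[x]$. For these $f$ it says that
$p(y_0)+q(y_0)\alpha\ne0$ whenever $p,q$ are polynomials over $\phi(K)$,
not both zero. Thus $S$ is right duo if and only if
$\alpha\notin\phi(K)(y_0)$. This is true for $\alpha=y_1$ and false for
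$\alpha=y_0$.
\end{example}

\begin{example}[(C) does not follow from (A) and (B)]
Let $A=K[u,v]$, and extend $\phi$ to an embedding $A\to K$ by
$\phi(u)=y_1$ and $\phi(v)=y_2$. Let $E=K(i)$ with $i^2=-1$, and let
$e\mapsto\bar e$ be its nontrivial $K$-automorphism. Put $N=E\oplus E$,
with $N^2=0$ and
\[
 (e,e')u=(0,e),\qquad(e,e')v=(0,ie),\qquad an=n\phi(a).
\]
The $A$-linear map $\theta(e,e')=(0,\bar e)$ is locally scalar, because
$(e,e')A\supseteq0\oplus E$ when $e\ne0$. Put $\de(n)=ny_0+\theta(n)$. The
ring $R$ is right noetherian, its right ideals are comparable with $N$,
and (A) holds. By Corollary \ref{trans}, so does (B). However, for
$g=(x-i,0)\in E[x]\oplus E[x]=\N$, both components of every element of
$gS$ are divisible by $x-i$, whereas $xg-gy_0=(0,x+i)$. So $S$ is not
right duo.
\end{example}

\section{\bf\normalsize A RIGHT DUO EXTENSION WITHOUT PROPERTY (B)}
\label{counter}
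By an ordered group we mean a group with a total order invariant on both
sides. Free products of ordered groups can be ordered, by a theorem of
Vinogradov \cite{Vin}; for an inductive proof see \cite[\S2.1.2]{DNR}. We
need a special property of one such inductively defined order, so we
include its construction.

\begin{lemma}\label{group}
Every ordered group $G$ is an ordered subgroup of an ordered group
$\Gamma$ having a nonempty subset $H$ of elements $>1$ such that
$GH\subseteq H$, $HH\subseteq H$, and $h^{-1}h'\in H$ whenever $h<h'$ are
in $H$.
\end{lemma}
\begin{proof}
Let $(G_i)$ be any family of ordered groups indexed by a chain. Let
$\pi_j$ be the retraction of the free product of the $G_i$, $i\le j$, onto
$G_j$. Its kernel is the free product of the ordered groups $b^{-1}G_ib$,
where $i<j$ and $b\in G_j$. We call this the derived family and order its
indices $(i,b)$ lexicographically. A reduced word $g=s_1\cdots s_n$ in
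$\ker\pi_j$ has in the derived family the reduced form
\begin{equation}\label{rewrite}
 g=\prod_{s_k\notin G_j}b_k^{-1}s_kb_k,\qquad
 b_k=\pi_j(s_{k+1}\cdots s_n).
\end{equation}

Define the sign of $g\ne1$ by induction on its length, for all families at
once. Let $j$ be the greatest index occurring in $g$. If $\pi_j(g)\ne1$,
take the sign of $\pi_j(g)$. Otherwise take the sign of the shorter word
\eqref{rewrite}. By induction, $g^{-1}$ has the opposite sign, and signs
are preserved by order embeddings of the index chains accompanied by order
isomorphisms of the factors. Consequently any larger index $j$ gives the
same sign.

A product of positive elements $g,g'$ is positive: use the greatest index
occurring in $g$ or $g'$, and induct on the sum of the lengths. To see
that conjugation by $c\in G_l$ preserves the sign of $g$, let $j$ be the
greatest among $l$ and the indices in $g$. The case $\pi_j(g)\ne1$ is
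clear. If $\pi_j(g)=1$ and $l=j$, conjugation permutes the derived family
preserving all the orders. If $\pi_j(g)=1$ and $l<j$, induction applies.
So the free product is an ordered group.

\emph{Claim.} Let $g=s_1\cdots s_n$ be reduced, with $s_1\in G_0$, where
$0$ is the least index occurring in $g$. If $s_{k+1}\cdots s_n>1$ whenever
$s_k\in G_0$, then $g>1$.

Indeed, $n\geq2$, so the greatest index $j$ in $g$ is not $0$. We have
$b_k\ge1$ whenever $s_k\in G_0$. In particular $\pi_j(g)=b_1\ge1$, and we
may assume $b_1=1$. Then $(0,1)$ is the least index occurring in
\eqref{rewrite}, and it is the index of the first factor. The terminal
segment following a factor $s_k$ of index $(0,1)$ still equals
$s_{k+1}\cdots s_n$. So the Claim follows by induction on $n$.

Now let $\Gamma=G*\langle t\rangle$, where $\langle t\rangle$ is infinite
cyclic, $t>1$, and $G$ has the smaller index. Let $H$ consist of the
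reduced words which end with a power of $t$ and all of whose nonempty
terminal segments, including the word itself, are $>1$. Then $t\in H$, and
$GH\subseteq H$ by the Claim.

Let $h,h'\in H$, and let either $z=h$, or $z=h^{-1}$ with $h<h'$. Then
$z'h'>1$ for every terminal segment $z'$ of $z$. In the second case this
holds because $z'^{-1}$ is an initial segment of $h$, so that
$z'^{-1}\le h<h'$. Hence $h'$ does not cancel completely in $zh'$. Every
terminal segment of the reduced form of $zh'$ is a terminal segment of
$h'$ or equals some $z'h'$. Thus $zh'\in H$.
\end{proof}

For a field $k$, let $k((\Gamma))$ be the Mal'cev--Neumann division ring
of series with well-ordered support \cite[\S14]{Lam}. If $m$ is supported
on elements $>1$, then $(1-m)^{-1}=\sum_{j\ge0}m^j$.

\begin{lemma}\label{step}
Let $G,\Gamma,H$ be as above and let $k$ be $\RR$ or $\mathbb C$. Let $M$
be the set of series in $k((\Gamma))$ supported on $H$. Let $B$ be an
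$\RR$-subalgebra of $\RR((G))$ consisting of series supported on elements
$\ge1$. Then $B'=B\oplus MB$ is a ring, $MB\simeq M\otimes_\RR B$ is an
ideal of $B'$, and $B'$ is right duo if $B$ is.
\end{lemma}
\begin{proof}
We have $k((G))M\subseteq M$ and $MM\subseteq M$. Since $GH\subseteq H$
and $1\notin H$, the set $H$ is disjoint from $G$. Hence the cosets $hG$,
$h\in H\cup\{1\}$, are distinct. This gives the first two assertions.

Every $0\ne f\in B'$ has the form $f=h(s+m)$ with $h\in H\cup\{1\}$,
$0\ne s\in kB$ and $m\in MB$. If $f\notin MB$, take $h=1$. Otherwise write
$f=\sum m_js_j$ with $m_j\in M$ and $\RR$-independent $s_j\in B$, and let
$h$ be the least element in the supports of the $m_j$.

The series $s^{-1}m$ is supported on the semigroup
$P=\{h'g\mid h'\in H,\ 1\le g\in G\}$, and $PH\subseteq H$. So
$(1+s^{-1}m)^{\pm1}$ and $s^{\pm1}$ all multiply $M$ into itself from the
left. Thus $(s+m)M=M$, and $fB'\supseteq hMB$.

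Let $B$ be right duo. If $h=1$, then $fB'$ contains $MB$, so it is
two-sided. Let $h\in H$. Every element of $B'$ has the form $a+u$, where
$a\in\RR$ and $u$ is supported on elements $\gamma>1$ with
$\gamma H\subseteq H$. For these, $h^{-1}\gamma h\in H$. Therefore
$uh\in hM$ and $uf\in hMB\subseteq fB'$. So $fB'$ is two-sided.
\end{proof}

\begin{theorem}
There is a right duo Ore extension of a domain for which {\rm(B)} fails.
\end{theorem}
\begin{proof}
Let $G_0=\langle x\rangle$ be infinite cyclic with $x>1$. Apply Lemma
\ref{group} to $G_0$ to get $G_1\supseteq H_1$, and then to $G_1$ to get
$G_2\supseteq H_2$. Let $M_1$ consist of the real series supported on
$H_1$, and $M_2$ of the complex series supported on $H_2$. Inside
$\mathbb C((G_2))$ put $R_0=\RR$, $S_0=\RR[x]$ and
\[
 R_j=R_{j-1}\oplus M_jR_{j-1},\qquad S_j=S_{j-1}\oplus M_jS_{j-1}
 \qquad(j=1,2).
\]
By Lemma \ref{step}, $S=S_2$ is right duo, and it is a free left module
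over $R=R_2$ with basis $1,x,x^2,\dots$. We have $R=\RR\oplus N$, where
the ideal $N=M_1+M_2R_1$ satisfies $xN\subseteq N$. So $S=R[x;\si,\de]$,
with $\si(a+n)=a$ and $\de(a+n)=xn$.

Take $h\in H_2$ and $0\ne n\in M_1$, and let $f=h+(ih)x$. Then
$hn\in c(f)N$. Suppose $hn=fg$ with $g\in S$, and let $g_1$ be the
component of $g$ in $S_1$. Cancelling $h$ and comparing the parts
supported on $G_1$, we get $n=(1+ix)g_1$. As $n$ and $g_1$ have real
coefficients, $xg_1=0$. Hence $n=0$, a contradiction.
\end{proof}

By Lemma \ref{local} and Theorem \ref{div}, what is left of Matczuk's
problem concerns only polynomials with coefficients in $N$.

\begin{Problem}
Assume that (A) holds, that $A$ is a domain, and that $f\N=\N$ for all
$f\notin\N$. Find a weakening of (B) which, together with (C),
characterizes the right duo property of $S$ with no further assumption
on $R$.
\end{Problem}

\end{document}
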